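\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Bulk reconstruction in flat holography at finite central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct gravitationally dressed bulk fields in three-dimensional flat space from highest-weight modules of the full BMS$_3$ algebra, at finite $c_L$ and $c_M=3/G$. Two exact Casimir operators give the expansion in descendants at every level. They also allow us to sum all descendants in the bulk-bulk two-point function, which we express through a characteristic value of the Mathieu equation. The resulting scalar propagator tends to the free massive one as $G\to0$. At finite $G$ it has no short-distance singularity if and only if $c_L>2$. At $G=0$ we also obtain exactly Poincar\'e covariant massive fields of every integer spin from highest-weight modules, with distributions as expansion coefficients.
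\end{abstract}

\section{Introduction}

In AdS/CFT a free bulk field can be written as a smeared boundary operator \cite{HKLL}, or equivalently as a sum of global descendants. In three dimensions gravity can be included. Anand et al.\ \cite{Anand} defined a dressed ``proto-field'' as a sum of Virasoro descendants, fixed by the way asymptotic symmetries move a bulk point. Its propagator was studied perturbatively, semiclassically and numerically in \cite{Fate}.

For flat space in three dimensions the asymptotic symmetry is BMS$_3$, with classical central charges $c_L=0$ and $c_M=3/G$ \cite{BC}. The proposed dual is a Carrollian conformal field theory (CCFT). Sums over all BMS$_3$ descendants are difficult. For example, the light non-vacuum four-point block was only recently found at order $1/c_M$ \cite{Yu}.

Chen and Hu \cite{CH} expanded free bulk fields in the global descendants of a highest-weight primary with weights $(\Delta,\xi)$. For $\xi\neq0$ their field violates one Poincar\'e Ward identity, so they used the mass $\xi$ as a regulator for the massless bulk-boundary propagator. They left open how to use the full BMS$_3$ algebra. Hao et al.\ \cite{Hao1,Hao2,Hao3} then found no massive scalar or vector local states in highest-weight modules, and constructed such states and their free propagators in induced modules. Dutta \cite{Dutta1,Dutta2} related particles of mass $\xi$ and helicity $\Delta-1$ to Carrollian primaries by integral transforms, and massive dictionaries in four dimensions appeared in \cite{Zheng,CHLM}. These constructions rest on the Poincar\'e subalgebra. To our knowledge, no reconstruction at finite $c_M$ has been given.

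In this note we carry the definition of \cite{Anand} over to Bondi gauge and solve it. The results are the following.
\begin{enumerate}
\item The dressed field is given at all levels by \eqref{Phi} and \eqref{solution}, exactly in $c_L$ and $c_M$. The series of \cite{CH} is its limit $c_M\to\infty$.
\item In that limit, a distributional radial profile restores all Poincar\'e Ward identities at nonzero mass, for every integer spin.
\item The bulk-bulk two-point function is given by \eqref{Z} and \eqref{twopoint}, again exactly in $c_L$ and $c_M$.
\item The scalar propagator, defined as the discontinuity of the resummed two-point series, tends to $e^{-ms}/4\pi s$ as $G\to0$. At finite $G$ its weight at large momentum $k$ is a power times $\exp[-(c_L-2)\sqrt{8Gk}/6]$.
\end{enumerate}
The main tool is the quantum spin Casimir \eqref{C} of BMS$_3$.

Section \ref{s2} constructs the field and section \ref{s3} computes its propagators. Section \ref{s4} discusses the scope of the results.

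\section{Dressed bulk reconstruction in BMS$_3$/CCFT$_2$}\label{s2}

\subsection{BMS$_3$ symmetry}

In Bondi gauge the vacuum solutions are \cite{BT}
\be
ds^2=\Theta(x)du^2-2\,du\,dr+2\mathcal N\,du\,dx+r^2dx^2,\qquad \mathcal N=\Xi(x)+\tfrac u2\Theta'(x),
\ee
where a prime denotes $\p_x$. This form is preserved by the vectors
\be
\zeta=F\p_u+\Big(Y-\frac{F'}{r}\Big)\p_x+\Big(F''-rY'-\frac{\mathcal NF'}{r}\Big)\p_r,\qquad F=T(x)+uY'(x).
\ee
The generator $L_n$ corresponds to $Y=-x^{n+1}$, and $M_n$ to $T=-x^{n+1}$. The charges obey $[M_m,M_n]=0$ and
\be
\begin{aligned}
{}[L_m,L_n]&=(m-n)L_{m+n}+\tfrac{c_L}{12}(m^3-m)\delta_{m+n,0},\\
[L_m,M_n]&=(m-n)M_{m+n}+\tfrac{c_M}{12}(m^3-m)\delta_{m+n,0}.
\end{aligned}
\ee

Consider the null ray $u=x=0$. There $\zeta$ and $\p_r\zeta$ vanish for $L_{n\ge1}$ and $M_{n\ge2}$, while $\zeta=r\p_r$ for $L_0$ and $\zeta=-2\p_r$ for $M_1$. None of these depends on the metric. Let $\Phi$ be a scalar ($j=0$), or the component $A_{r\cdots r}$ of a symmetric tensor of rank $j$. As in \cite{CH}, a charge acts on the field as minus the Lie derivative. We therefore define the dressed state $\ket{\Phi(r)}=\Phi(r,0,0)\ket0$ by
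\be\label{cond}
L_n\ket\Phi=0,\qquad M_n\ket\Phi=2\delta_{n,1}\p_r\ket\Phi\quad(n\ge1),\qquad L_0\ket\Phi=-(r\p_r+j)\ket\Phi .
\ee
The field at $(r,u,x)$ follows by conjugation with $e^{uM_{-1}+xL_{-1}}$. The remaining condition of \cite{CH} involves $M_0$, whose vector on the ray is $(\p_x+\mathcal N\p_r)/r$. It depends on the metric, so it is a linear condition only when gravity is switched off. We return to it in section \ref{s24}.

Let $V$ be the Verma module of a primary $\ket\cO$ with $L_0=\Delta$ and $M_0=\xi$. It carries the bilinear form with $\langle\cO|\cO\rangle=1$ under which $L_n,M_n$ are conjugate to $L_{-n},M_{-n}$. We write
\be
g=\frac{24}{c_M}=8G,\qquad \nu^2=1-g\xi,\qquad\text{and assume }\nu\notin\mathbb Z .
\ee
Up to a nonzero constant, the Gram determinant at each level is a product of powers of $2\xi+\frac{c_M}{12}(n^2-1)=\frac2g(n^2-\nu^2)$ with $n\ge1$; see \cite{ZD} and eq.\ (3.10) of \cite{Yu}. So the form is nondegenerate. Also, $M_0-\xi$ is nilpotent on each level, because it lowers the number of $L$'s in a descendant. Infinite sums of descendants are understood level by level.

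The mode $M_1$ never appears in a commutator of positive modes. Hence sending $M_1$ to $\lambda$, and all other positive modes to zero, consistently prescribes the overlap of a state with every descendant. By nondegeneracy there is a unique series $W(\lambda)=\sum_N\lambda^Nw_N$, with $w_N$ at level $N$ and $w_0=\ket\cO$, such that
\be\label{whit}
L_nW=0,\qquad M_nW=\lambda\,\delta_{n,1}W\qquad(n\ge1).
\ee
This is a Whittaker vector, the BMS$_3$ analogue of the Virasoro state of \cite{Gaiotto}. In the same way, \eqref{cond} fixes all overlaps of $\ket\Phi$ in terms of $f(r)=\langle\cO|\Phi(r)\rangle$. The general solution is therefore
\be\label{Phi}
\ket{\Phi(r)}=\sum_{N\ge0}w_N\,(2\p_r)^Nf(r),\qquad r\p_rf=-(\Delta+j)f .
\ee
Except in section \ref{s24} we take $f=r^{-\Delta-j}$. It remains to find the $w_N$.

\subsection{Casimir operators at finite central charge}

Classically, a BMS$_3$ coadjoint orbit carries a mass, read off from the monodromy of Hill's equation, and an intrinsic spin \cite{BO}. The monodromy was used as a quantum Casimir in \cite{AeS}. We need both invariants as operators on $V$, and the second has an ordering anomaly.

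Let $\mathcal A_d$ be the space of formal series in $M_0-\xi$ and $M_{n\neq0}$ whose monomials have indices adding up to $d$. Only finitely many such monomials act nontrivially on a given level. So $\mathcal A_d$ acts on $V$, lowering the level by $d$, and $[L_m,\,\cdot\,]$ acts on these series by the chain rule.

Consider Hill's equation $\psi''+\frac g4M(x)\psi=0$ with $M(x)=\sum_nM_nx^{-n-2}$. We look for the value $M_0=\cE$ at which it has solutions $\psi^\pm=x^{(1\pm\nu)/2}\sum_l\psi^\pm_lx^l$ with $\psi^\pm_0=1$. This requires
\be\label{hill}
\big[(2l\pm\nu)^2-1+g\cE\big]\psi_l^\pm+g\sum_{n\ne0}M_n\psi^\pm_{l+n}=0 .
\ee
At $\cE=\xi$ the bracket is $4l(l\pm\nu)$, which vanishes only for $l=0$. Nondegenerate perturbation theory in the $M_{n\neq0}$ then gives a unique formal solution,
\be
\cE(\xi;M)=\xi+\sum_{n>0}\frac{M_{-n}M_n}{2\xi+\frac{c_M}{12}(n^2-1)}+\cdots .
\ee
The matrices for the two signs are transposes of each other after $l\to-l$, so they give the same $\cE$. Thus $\cE$ is even in $\nu$, and its coefficients are rational in $\xi$ and $c_M$. By \eqref{hill} it is homogeneous of degree one in $(\xi,c_M,M_n)$. We denote its derivatives with respect to these variables by $\cE_\xi$, $\cE_c$ and $\cE_n$.

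Define $\hat\xi\in\mathcal A_0$ by solving $\cE(\hat\xi;M)=M_0$, and let $v_n=\p\hat\xi/\p M_n\in\mathcal A_{-n}$. Then
\be\label{v}
v_0=1/\cE_\xi,\qquad v_n=-\cE_n/\cE_\xi\quad(n\neq0),
\ee
with the right-hand sides evaluated at $\hat\xi$.

To see that $\hat\xi$ is central, put $p=\psi^+\psi^-=\sum_np_nx^{n+1}$. Differentiating \eqref{hill} for $\psi^+$ with respect to $M_n$ and contracting with $\psi^-_{-l}$ gives $p_0\cE_n+p_n=0$. Hence $v_n=(v_0/p_0)p_n$. A product of two solutions of Hill's equation obeys $p'''+gMp'+\frac g2M'p=0$. The coefficient of $x^{-m-2}$ in this equation gives
\be\label{inv}
\sum_n\Big[(m-n)M_{m+n}+\tfrac{c_M}{12}(m^3-m)\delta_{m+n,0}\Big]v_n=0 .
\ee
This says $[L_m,\hat\xi]=0$. Since $\hat\xi\ket\cO=\xi\ket\cO$, we have $\hat\xi=\xi$ on all of $V$, that is,
\be\label{shell}
M_0=\cE(\xi;M)\qquad\text{on }V .
\ee
Differentiating the formal identity \eqref{inv} with respect to $M_n$ also gives
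\be\label{Lv}
[L_m,v_n]=(n-2m)v_{n-m}.
\ee

Next consider the ordered sum
\be
C_0=\sum_{n<0}L_nv_n+\sum_{n\ge0}v_nL_n ,
\ee
which has finitely many nonzero terms on each level. The bracket in \eqref{inv} also equals $[M_m,L_n]$, so $[M_m,C_0]=0$. For $m>0$, using \eqref{Lv} and shifting the summation index, we find
\be
\begin{aligned}
{}[L_m,C_0]={}&\Big(\sum_{n<0}-\sum_{n<-m}\Big)(m-n)L_{m+n}v_n+\Big(\sum_{n\ge0}-\sum_{n\ge-m}\Big)(m-n)v_nL_{m+n}\\
&+\tfrac{c_L}{12}(m^3-m)v_{-m}\\
={}&\sum_{n=-m}^{-1}(m-n)[L_{m+n},v_n]+\tfrac{c_L}{12}(m^3-m)v_{-m}.
\end{aligned}
\ee
For $m<0$ the last sum is replaced by $-\sum_{n=0}^{|m|-1}$. Now $[L_{m+n},v_n]=-(2m+n)v_{-m}$, and $\sum_{l=1}^{m}(m+l)(2m-l)=(13m^3-m)/6$. For either sign of $m$ this gives
\be
[L_m,C_0]=\Big[\frac{c_L-26}{12}(m^3-m)-2m\Big]v_{-m}.
\ee
The calculation parallels that for the BRST current of the bosonic string \cite{FMS}, with $v_n$ in place of the ghost. Here both terms can be cancelled, because \eqref{Lv} implies
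\be
[L_m,v_0]=-2m\,v_{-m},\qquad \Big[L_m,\sum_nv_nM_n\Big]=\frac{c_M}{12}(m^3-m)v_{-m}.
\ee
We obtain a second central operator. Its value follows from $v_0\ket\cO=\ket\cO$ and $v_{n<0}\ket\cO=0$:
\be\label{C}
C\equiv C_0-v_0-\frac{c_L-26}{c_M}\sum_nv_nM_n=\Delta-1-\frac{c_L-26}{c_M}\,\xi\qquad\text{on }V .
\ee

\subsection{The dressed bulk field}

We now apply \eqref{C} to $W$. Put $U=v_0W$, so that $W=\cE_\xi U$. Since $v_0$ preserves the level, $L_0U=(\Delta+\lambda\p_\lambda)U$. By \eqref{v}, \eqref{shell} and homogeneity,
\be
\sum_nv_nM_nW=\Big(\cE-\sum_{n\ne0}M_n\cE_n\Big)U=(\xi\cE_\xi+c_M\cE_c)U .
\ee
The terms of $C_0$ with $n>0$ annihilate $W$. What remains of \eqref{C} is
\be\label{ode}
\lambda\p_\lambda U=\Big[\sum_{n>0}L_{-n}\cE_{-n}+(\Delta-1)(\cE_\xi-1)+(c_L-26)\cE_c\Big]U .
\ee
The $M_n$ commute, so on $U$ we may set $M_1=\lambda$ and $M_{n\ge2}=0$. This turns $\cE$ into
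\be
e(\lambda)=\xi+\sum_{N\ge1}\lambda^Ne_N ,
\ee
where $e_N$ is a polynomial of level $N$ in $M_{-1},\dots,M_{-N}$. Define the creation operators
\be
\cD e_N=\sum_{n>0}L_{-n}\frac{\p e_N}{\p M_{-n}}+(\Delta-1)\frac{\p e_N}{\p\xi}+(c_L-26)\frac{\p e_N}{\p c_M}.
\ee
With $U=\sum_N\lambda^NU_N$, equation \eqref{ode} reads $NU_N=\sum_{n=1}^N(\cD e_n)U_{N-n}$. Iterating from $U_0=\ket\cO$, we arrive at
\be\label{solution}
\boxed{\;W(\lambda)=\frac{\p e(\lambda)}{\p\xi}\sum_{l\ge0}\ \sum_{n_1,\dots,n_l\ge1}\frac{\lambda^{n_1+\dots+n_l}\,(\cD e_{n_l})\cdots(\cD e_{n_1})}{n_1(n_1+n_2)\cdots(n_1+\dots+n_l)}\,\ket\cO .\;}
\ee
Together with \eqref{Phi}, this is the dressed field. No Gram matrix has to be inverted.

For illustration, \eqref{hill} gives $e_1=M_{-1}/2\xi$ and $e_2=\alpha M_{-1}^2+\beta M_{-2}$, with
\be
\alpha=-\frac{c_M-10\xi}{8\xi^3(c_M+8\xi)},\qquad \beta=-\frac{3}{\xi(c_M+8\xi)}.
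\ee
Thus $w_1=(\xi L_{-1}-\Delta M_{-1})\ket\cO/2\xi^2$, and for $\Delta=1$
\be
w_2=\Big[\frac{L_{-1}^2}{8\xi^2}+\Big(\alpha-\frac1{4\xi^3}\Big)L_{-1}M_{-1}+\frac\beta2L_{-2}+\frac{\p e_2}{\p\xi}+\frac{c_L-26}{2}\frac{\p e_2}{\p c_M}\Big]\ket\cO .
\ee
One can check \eqref{whit} on these vectors directly. If $26$ is replaced by another number $c_*$, one finds $L_2w_2=\frac\beta4(c_*-26)\ket\cO$, which confirms the anomaly independently.

\subsection{Massive fields of any integer spin at $G=0$}\label{s24}

Let $c_M\to\infty$ with $c_L$, $\Delta$ and $\xi\neq0$ fixed. For $m\ge1$, equation \eqref{inv} restricts to
\be
\sum_{n\ge1}\Big[(m+n)M_{m-n}+\tfrac{c_M}{12}(m^3-m)\delta_{m,n}\Big]\frac{\p e}{\p M_{-n}}=\lambda\,\delta_{m,1},
\ee
where $M_0=e$, $M_1=\lambda$ and $M_{n\ge2}=0$. At order $\lambda^N$ it expresses $[2m\xi+\frac{c_M}{12}(m^3-m)]\,\p e_N/\p M_{-m}$ through the derivatives with $n>m$ and through $e_1,\dots,e_{N-1}$. Induction upwards in $N$ and downwards in $m$ shows that $e_N$ stays bounded and that $\p e_N/\p M_{-m}=O(1/c_M)$ for $m\ge2$. The equation with $m=1$ then gives
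\be
e(\lambda)\to\sqrt{\xi^2+\lambda M_{-1}} .
\ee
Moreover $\p e_N/\p c_M\to0$, since the coefficients are rational. So \eqref{solution} has a limit built from $L_{-1}$ and $M_{-1}$ alone. The limit still obeys $L_1W=0$ and $M_1W=\lambda W$, because the action of these two modes involves no central charge. For $j=0$ and $f=r^{-\Delta}$ it is therefore the scalar series of \cite{CH}.

In this limit we can demand full Poincar\'e covariance. The Lorentz generators about the point $(r,0,0)$ are
\be
L_1,\qquad H=L_0+\tfrac r2M_1,\qquad K=L_{-1}+rM_0 .
\ee
By \eqref{cond}, $L_1\ket\Phi=0$ and $H\ket\Phi=-j\ket\Phi$. The states $K^n\ket\Phi$ span the tensor representation of dimension $2j+1$ exactly when
\be\label{missing}
K^{2j+1}\ket\Phi=0 .
\ee
For $j=0$ this is the identity that fails in \cite{CH}.

Suppose that $h=\Delta-1$ is one of $-j,-j+1,\dots,j$. Then \eqref{Phi} admits the profile
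\be\label{delta}
f=(2\p_r)^{j+h}\delta(r).
\ee
Identify $(2\p_r)^n\delta(r)$ with $\lambda^n$. Multiplication by $r$ becomes $-2\p_\lambda$, so $\ket\Phi=\lambda^{j+h}W$ and $K=L_{-1}-2M_0\p_\lambda$. On global descendants the Poincar\'e Casimirs are
\be
M_0^2-M_{-1}M_1=\xi^2,\qquad 2M_0(L_0-1)-L_{-1}M_1-M_{-1}L_1=2h\xi .
\ee
They give $\lambda M_{-1}W=(M_0^2-\xi^2)W$ and $\lambda L_{-1}W=2M_0(h+\lambda\p_\lambda)W-2h\xi W$. Using also $[L_{-1},M_0]=-M_{-1}$, we find for any polynomial $P$
\be
K\,\lambda^{j+h-n}P(M_0)W=-\lambda^{j+h-n-1}\Big[(M_0^2-\xi^2)P'(M_0)+2\big((j-n)M_0+h\xi\big)P(M_0)\Big]W .
\ee
This recursion is solved by a Rodrigues formula. We have $K^n\ket\Phi=\lambda^{j+h-n}P_n(M_0)W$ with
\be
P_n(z)=(z-\xi)^{n-j-h}(z+\xi)^{n-j+h}(-\p_z)^n\Big[(z-\xi)^{j+h}(z+\xi)^{j-h}\Big].
\ee
The last bracket is a polynomial of degree $2j$. Hence $P_{2j+1}=0$, which proves \eqref{missing}.

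Finally, $K$ commutes with $M_1-2\p_r$. In the Cartesian coordinates of \cite{CH}, define
\be
\ket{\Phi_n(X)}=e^{\frac12(X^0-X^2)M_{-1}-X^1M_0}\,K^n\ket{\Phi(r)}\big|_{r=X^0+X^2},\qquad n=0,\dots,2j .
\ee
The three translations act on these states as derivatives, and the Lorentz generators about $X$ act by the spin-$j$ matrices. So all six Ward identities hold at nonzero mass $\xi$. The helicity is $h=\Delta-1$, as in the dictionary of \cite{Dutta1,Dutta2}.

This does not contradict \cite{Hao1,Hao3}, where states with finite coefficients at a sharp point are sought. Our coefficients are distributions supported on the null plane $X^0+X^2=0$. For a scalar the mechanism is simple. At $\Delta=1$ the series of \cite{CH} obeys $K\ket\Phi=\xi\ket\cO$. The choice \eqref{delta} takes the discontinuity of that series across the real $r$ axis, and the constant $\xi\ket\cO$ has none.

\section{Propagators in BMS$_3$/CCFT$_2$}\label{s3}

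\subsection{The sum over all descendants}

We return to finite $c_M$ and $f=r^{-\Delta-j}$. The basic quantity is
\be
Z(q)=\langle W(\lambda')|W(\lambda)\rangle=\sum_Nq^N\langle w_N|w_N\rangle,\qquad q=\lambda\lambda'\equiv k^2 .
\ee
Between these two states we may replace $M_1$ by $\lambda$, $M_{-1}$ by $\lambda'$, and all $M_n$ with $|n|\geq2$ by zero. By \eqref{shell}, $M_0$ is then replaced by the corresponding value of $\cE$, which we call $E(q)$. At $\lambda=\lambda'=k$, equation \eqref{hill} becomes
\be\label{jacobi}
(\nu+2l)^2\psi_l+Q(\psi_{l+1}+\psi_{l-1})=a\,\psi_l,\qquad Q=gk,\quad a=1-gE .
\ee
This is the Fourier form of the Mathieu equation $\psi''+(a-2Q\cos2z)\psi=0$. In terms of its characteristic value $a_\nu(Q)=\nu^2+O(Q^2)$,
\be
E(k^2)=\frac{1-a_\nu(gk)}{g}.
\ee

Now pair \eqref{ode} with $\bra{W(\lambda')}$. The terms with $L_{-n}$ drop out, and $\langle W(\lambda')|U\rangle=Z/E_\xi$. Thus $q\p_q\log(Z/E_\xi)=(\Delta-1)(E_\xi-1)+(c_L-26)E_c$, and
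\be\label{Z}
\boxed{\;Z(q)=\frac{\p E}{\p\xi}\,\exp\int_0^q\frac{dq'}{q'}\Big[(\Delta-1)\Big(\frac{\p E}{\p\xi}-1\Big)+(c_L-26)\frac{\p E}{\p c_M}\Big].\;}
\ee
For the Virasoro algebra, the Mathieu equation is known to govern the classical limit of the analogous norm \cite{MM,PP}. In \eqref{Z} no limit has been taken.

To pass to position space we use the usual conjugation rule. If $A$ has level $N$ and $L_1\ket A=0$, then, with boundary points written as $(u,x)$,
\be
\langle A(0,x)B(0,0)\rangle=(-1)^Nx^{-2\Delta-2N}\bra Ae^{L_1/x}\ket B .
\ee
The sign comes from the inversion $x\to-1/x$. The rule applies to every $w_N$. A separation in $u$ is included by replacing $\ket B$ with $e^{-uM_{-1}}\ket B$. Since $e^{L_1/x}M_{-1}e^{-L_1/x}=M_{-1}+2M_0/x+M_1/x^2$, we get
\be
\langle W(\lambda_1;u,x)\,W(\lambda_2;0,0)\rangle=x^{-2\Delta}\,e^{u(\lambda_1-\lambda_2)/x^2}\,e^{-2uE(q)/x}Z(q),\qquad q=-\frac{\lambda_1\lambda_2}{x^2}.
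\ee
It remains to put $\lambda_i=2\p_{r_i}$ and act on the profiles. Setting instead $\lambda_2=0$ gives the bulk-boundary propagator
\be
\langle\Phi(r,u,x)\cO(0,0)\rangle=\frac{x^{2j}\,e^{-2\xi u/x}}{(rx^2+2u)^{\Delta+j}} .
\ee
So the scalar and vector results of \cite{CH} receive no gravitational correction.

For two bulk points, the first exponential shifts $r_1$ and $r_2$. We define
\be
t=\frac{2u}{x},\qquad \rho^2=(xr_1+t)(xr_2-t),\qquad s^2=\rho^2+t^2=r_1r_2x^2-2u(r_1-r_2),
\ee
so that $s$ is the Minkowski distance. On functions of $\rho$, the variable $q$ acts as $-\nabla^2$, where $\nabla^2=\p_\rho^2+\rho^{-1}\p_\rho$. As a formal series in $1/r_1$ and $1/r_2$, the sum over all BMS$_3$ descendants is therefore
\be\label{twopoint}
\boxed{\;\langle\Phi(r_1,u,x)\Phi(r_2,0,0)\rangle=x^{2j}\,Z(-\nabla^2)\,e^{-tE(-\nabla^2)}\,\rho^{-2(\Delta+j)} .\;}
\ee

\subsection{Behavior at large momentum}

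From now on we consider the scalar, $j=0$ and $\Delta=1$. We take $c_L$ real, $G>0$ and $0<\nu<1$. The mass $m$ is defined through the deficit angle,
\be
\nu=1-4Gm,\qquad \xi=m-2Gm^2,\qquad \omega\equiv\sqrt{m^2+k^2}.
\ee
Then $a_\nu(Q)$ is the lowest eigenvalue of \eqref{jacobi}. It is simple, so $E$ and $Z$ continue analytically to all real $k$. Homogeneity gives $c_ME_c=E-\xi E_\xi-k\p_kE$, and \eqref{Z} becomes
\be\label{I}
Z=E_\xi\,e^{(c_L-26)I},\qquad c_MI(k)=2\int_0^k\frac{dk'}{k'}(E-\xi E_\xi)-2(E-\xi).
\ee

We need some standard facts about the Mathieu equation \cite{MW,DLMF}. Its discriminant $D(a)$ is entire of order $1/2$, and $D(a_\nu)=2\cos\pi\nu$. The zeros of $D+2$ are the antiperiodic eigenvalues $\mu_0\le\mu_1\le\cdots$, where $\mu_0=b_1<\mu_1=a_1$ for $Q>0$. The value $a_\nu$ lies in the lowest band $[a_0,b_1]$, on which $D$ falls from $2$ to $-2$ with $D'<0$. By eqs.\ 28.8.1 and 28.8.2 of \cite{DLMF}, as $Q\to\infty$,
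\be\label{dlmf}
\begin{gathered}
a_0=-2Q+2\sqrt Q-\tfrac14+O(Q^{-1/2}),\qquad a_1-b_1\sim4\sqrt Q,\\
\epsilon\equiv b_1-a_0\sim32\sqrt{2/\pi}\;Q^{3/4}e^{-4\sqrt Q}.
\end{gathered}
\ee

Differentiating $D(1-gE)=2\cos\pi\nu$ with respect to $\xi$ gives
\be\label{Exi}
E_\xi=\frac{\pi\sin\pi\nu}{\nu\,|D'(a_\nu)|}.
\ee
We also have, for all $k\geq0$,
\be\label{bounds}
0<E_\xi\le1,\qquad \omega-2Gm^2\le E\le\xi+2k .
\ee
For the first pair, note that $E_\xi=\p a_\nu/\p(\nu^2)$. The function $a_\nu-\nu^2$ is even in $\nu$. By the variational principle it is an infimum of affine functions of $\nu$, hence concave, and so it is nonincreasing for $\nu>0$. The lower bound on $E$ comes from trial vectors supported on $l=0,-1$. The upper bound holds because the off-diagonal part of \eqref{jacobi} has norm $2Q$.

To estimate $D'$, write $D+2=(b_1-a)B(a)$, so that $B(a_0)=4/\epsilon$. Hadamard factorization gives
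\be\label{B}
-\frac{B'}{B}=\sum_{i\ge1}\frac1{\mu_i-a}.
\ee
On the band this sum is $O(1)$ as $Q\to\infty$. Indeed, each term with $i\le2\sqrt Q$ is $O(Q^{-1/2})$ by \eqref{dlmf}. The other terms are at most $2/i^2$, since $\mu_i\ge i^2-2Q$ and $a<0$. It follows that $|D'|=(4/\epsilon)(1+O(\epsilon))$ throughout the band, and
\be
E_\xi\sim\frac{\pi\sin\pi\nu}{4\nu}\,\epsilon .
\ee
Next, $gE=2Q-2\sqrt Q+\frac54+O(Q^{-1/2})$. Inserting this in \eqref{I} and using $gc_M=24$, we find
\be
I=-\tfrac16\sqrt Q+\tfrac5{48}\log Q+\text{const}+o(1).
\ee
Combining the last two equations gives, with a constant $A>0$ that depends on $\nu$ and $c_L$,
\be\label{UV}
Z(k^2)\sim A\,(8Gk)^{\frac34+\frac{5}{48}(c_L-26)}\exp\Big[-\frac{c_L-2}{6}\sqrt{8Gk}\Big],\qquad k\to\infty .
\ee

\subsection{Bulk-bulk scalar propagator}

By \eqref{bounds} and \eqref{UV}, $Ze^{-tE}$ decays exponentially in $k$ when $\mathrm{Re}\,t>0$. We can then form the Borel-type sum
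\be
S(\rho^2,t)=-\int_0^\infty k\,dk\,K_0\big(k\sqrt{-\rho^2}\big)\,Z(k^2)\,e^{-tE(k^2)},
\ee
which is analytic away from $\rho^2\ge0$. Since $\int_0^\infty k^{2N+1}K_0(k)\,dk=4^NN!^2$, Watson's lemma shows that its expansion as $\rho^2\to-\infty$ is exactly \eqref{twopoint}.

Section \ref{s24} showed that at $G=0$ the covariant scalar is the discontinuity of the power series. Accordingly we define the propagator by $S(\rho^2+i0,t)-S(\rho^2-i0,t)=-4\pi^2i\xi\,\cG$. The identity $K_0(-iz)-K_0(iz)=i\pi J_0(z)$ gives
\be\label{G}
\cG(\rho,t)=\frac1{4\pi\xi}\int_0^\infty k\,dk\,J_0(k\rho)\,Z(k^2)\,e^{-tE(k^2)} .
\ee

We first take $G\to0$ at fixed $m$ and $c_L$. Eliminating all components except $l=0,-1$ from \eqref{jacobi} gives
\be
\Big(E-m+\tfrac14gm^2-gk^2R_+\Big)\Big(E+m+\tfrac14gm^2-gk^2R_-\Big)=k^2 .
\ee
Here $R_\pm$ are the end-point resolvent elements of the half-chains $l\ge1$ and $l\le-2$. They are analytic near $g=0$, where both equal $1/(9-1)$. The bounds \eqref{bounds} select the positive root. By the implicit function theorem it is jointly analytic in $(g,m,k^2)$ near $g=0$, and
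\be
E=\omega+G(k^2-2m^2)+O(G^2),\qquad E_\xi=\frac m\omega+O(G).
\ee
In particular, $1-E_\xi=O(k^2)$ at small $k$, uniformly for small $G$. With \eqref{I} and \eqref{bounds} this gives $|I|\le\text{const}\cdot G(1+k)$ for all $k$. So $Z\to m/\omega$, and for $t>0$ and small $G$ the integrand of \eqref{G} is bounded by a constant times $ke^{-tk/2}$. Dominated convergence and the Sommerfeld integral yield
\be
\lim_{G\to0}\cG=\frac1{4\pi}\int_0^\infty\frac{k\,dk}{\omega}J_0(k\rho)e^{-t\omega}=\frac{e^{-ms}}{4\pi s}.
\ee
The free massive propagator is thus recovered from a highest-weight module.

At finite $G$, the short-distance behavior is determined by \eqref{UV}. There are three cases.
\begin{itemize}
\item If $c_L>2$, then $Z$ decays faster than any power, while $E$ grows at most linearly. So $\cG$ extends to a bounded smooth function on all of $\rho\geq0$, $\mathrm{Re}\,t\ge0$. In particular it is finite at $\rho=t=0$.
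\item If $c_L=2$, then $Z\propto k^{-7/4}$ at large $k$. By \eqref{bounds}, $\cG(0,t)$ is of order $t^{-1/4}$ as $t\to0^+$.
\item If $c_L<2$, then $\cG(0,t)$ grows faster than any power of $1/t$. Indeed, the integrand is positive, and the range $1/t\le k\le2/t$ already contributes at least $\exp(\text{const}/\sqrt t)$.
\end{itemize}
The free singularity $1/s$ survives in none of these cases, and the propagator is regular exactly when $c_L>2$.

At $c_L=26$ we have simply $Z=E_\xi$, and the massless limit can also be taken at finite $G$. By \eqref{B}, $|D'(a_\nu)|\ge B(a_\nu)\ge B(b_1)=|D'(b_1)|$. The last quantity behaves as $4/\epsilon$ at large $Q$. At small $Q$ it behaves as $\pi^2Q/2$, because $a_1-b_1\sim2Q$ and $D\to2\cos\pi\sqrt a$. Dominated convergence in \eqref{G}, with \eqref{Exi}, then gives
\be
\lim_{m\to0}\cG=\pi G\int_0^\infty k\,dk\,\frac{J_0(k\rho)}{|D'(b_1)|}\,e^{-t(1-b_1)/8G}\qquad(c_L=26),
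\ee
where $b_1$ and $D$ are evaluated at $Q=8Gk$.

\section{Conclusion and discussions}\label{s4}

We have extended the highest-weight reconstruction of \cite{CH} from the Poincar\'e algebra to the full centrally extended BMS$_3$ algebra. The Casimirs \eqref{shell} and \eqref{C} reduce the problem to a first-order equation, which determines both the dressed field and its two-point function at finite $G$. At $G=0$ the mass no longer has to be removed to restore covariance.

The short-distance behavior depends on $c_L$, which we have treated as a free parameter. For Einstein gravity its classical value is $0$, and a one-loop shift to $26$ was argued for in \cite{MR}. The value $26$ also arises in the $\beta\gamma$ realization of BMS$_3$ \cite{BJMN}. These two values lie on opposite sides of the threshold $c_L=2$, so the shift decides whether gravity smooths this propagator or makes it more singular.

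The conditions \eqref{cond} and the prescription leading to \eqref{G} are definitions. They are motivated by Bondi gauge and by the free limit, and we have not derived them from a gravitational path integral. The field is anchored to null infinity by a null ray, which is why $\cG$ depends on $t$ and $\rho$ separately. Other dressings may behave differently at short distance. The resummation covers $\rho^2\geq0$ and $\mathrm{Re}\,t>0$, together with $\mathrm{Re}\,t=0$ when $c_L>2$. As in \cite{Anand}, only one family is kept, so matter interactions are not included.

Since \eqref{C} is an operator identity on $V$, it can be inserted in other correlators. It would be interesting to apply it to the four-point blocks of \cite{Yu}. Our method relies on the absence of local gravitons, and the corresponding problem for BMS$_4$ remains open.

\begin{thebibliography}{99}
\small
\bibitem{HKLL} A.~Hamilton, D.~Kabat, G.~Lifschytz and D.~A.~Lowe, ``Holographic representation of local bulk operators,'' Phys.\ Rev.\ D 74 (2006) 066009.
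\bibitem{Anand} N.~Anand, H.~Chen, A.~L.~Fitzpatrick, J.~Kaplan and D.~Li, ``An exact operator that knows its location,'' arXiv:1708.04246.
\bibitem{Fate} H.~Chen, A.~L.~Fitzpatrick, J.~Kaplan and D.~Li, ``The AdS$_3$ propagator and the fate of locality,'' arXiv:1712.02351.
\bibitem{BC} G.~Barnich and G.~Comp\`ere, ``Classical central extension for asymptotic symmetries at null infinity in three spacetime dimensions,'' arXiv:gr-qc/0610130.
\bibitem{Yu} B.~Yu, ``Light non-vacuum BMS$_3$ blocks at order $1/c_M$,'' arXiv:2609.39893.
\bibitem{CH} B.~Chen and Z.~Hu, ``Bulk reconstruction in flat holography,'' JHEP 03 (2024) 064, arXiv:2312.13574.
\bibitem{Hao1} P.-X.~Hao, K.~Shinmyo, Y.~Suzuki, S.~Takahashi and T.~Takayanagi, ``Bulk reconstruction of scalar excitations in Flat$_3$/CCFT$_2$ and the flat limit from (A)dS$_3$/CFT$_2$,'' JHEP 11 (2025) 054, arXiv:2505.20084.
\bibitem{Hao2} P.-X.~Hao, K.~Shinmyo, Y.~Suzuki and S.~Takahashi, ``More on bulk local state reconstruction in Flat/Carr CFT,'' arXiv:2603.11993.
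\bibitem{Hao3} P.-X.~Hao, K.~Shinmyo, K.~Suzuki, Y.~Suzuki and S.~Takahashi, ``Spin-1 bulk local states in AdS/CFT and Carrollian holography,'' arXiv:2610.07548.
\bibitem{Dutta1} S.~Dutta, ``Massive fields in 3D Minkowski space and boundary correlators,'' arXiv:2606.25803.
\bibitem{Dutta2} S.~Dutta, ``Massive scattering amplitudes from Carroll CFT,'' arXiv:2612.35754.
\bibitem{Zheng} Y.-f.~Zheng, ``Carrollian dictionary for massive particles at null infinity,'' arXiv:2608.11945.
\bibitem{CHLM} B.~Chen, Z.~Hu, R.~Liu and W.-J.~Ma, ``Massive particles in Carrollian holography,'' arXiv:2611.28780.
\bibitem{BT} G.~Barnich and C.~Troessaert, ``Aspects of the BMS/CFT correspondence,'' arXiv:1001.1541.
\bibitem{ZD} W.~Zhang and C.~Dong, ``$W$-algebra $W(2,2)$ and the vertex operator algebra $L(\frac12,0)\otimes L(\frac12,0)$,'' Commun.\ Math.\ Phys.\ 285 (2009) 991.
\bibitem{Gaiotto} D.~Gaiotto, ``Asymptotically free $\mathcal N=2$ theories and irregular conformal blocks,'' arXiv:0908.0307.
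\bibitem{BO} G.~Barnich and B.~Oblak, ``Notes on the BMS group in three dimensions: II. Coadjoint representation,'' arXiv:1502.00010.
\bibitem{AeS} R.~Andrade e Silva, ``Quantization of causal diamonds in (2+1)-dimensional gravity. Part II: Group-theoretic quantization,'' arXiv:2310.03100.
\bibitem{FMS} D.~Friedan, E.~Martinec and S.~Shenker, ``Conformal invariance, supersymmetry and string theory,'' Nucl.\ Phys.\ B 271 (1986) 93.
\bibitem{MM} A.~Mironov and A.~Morozov, ``Nekrasov functions and exact Bohr-Sommerfeld integrals,'' arXiv:0910.5670.
\bibitem{PP} M.~Piatek and A.~R.~Pietrykowski, ``Classical irregular block, $\mathcal N=2$ pure gauge theory and Mathieu equation,'' arXiv:1407.0305.
\bibitem{MW} W.~Magnus and S.~Winkler, \emph{Hill's Equation}, Interscience, 1966.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 28.
\bibitem{MR} W.~Merbis and M.~Riegler, ``Geometric actions and flat space holography,'' JHEP 02 (2020) 125, arXiv:1912.08207.
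\bibitem{BJMN} N.~Banerjee, D.~P.~Jatkar, S.~Mukhi and T.~Neogi, ``Free-field realisations of the BMS$_3$ algebra and its extensions,'' arXiv:1512.06240.
\end{thebibliography}
\end{document}
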